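\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mt}{Main Theorem}
\newtheorem*{ct}{Cardinality Theorem}
\newtheorem*{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Orders dividing each other on both sides]{Orders Dividing Each Other on Both Sides: Groups and Cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06A05, 03E05, 20M10}
\keywords{linear order, lexicographical product, Sch\"utzenberger group, club guessing}

\begin{abstract}
We show that every group is the Sch\"utzenberger group of a class of linear orders that divide each other on both sides. We also show that non-isomorphic orders dividing each other on both sides exist in every cardinality above $\aleph_1$, and exist in cardinality $\aleph_1$ exactly when a club guessing principle, independent of ZFC, holds.
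\end{abstract}

\maketitle

\section{Introduction}

Sierpi\'nski asked in \cite{Sierpinski} whether two distinct order types can divide each other on both sides. Here the product $XY$ is the lexicographical one, in which each point of $X$ is replaced by a copy of $Y$. An order $Y$ is a \emph{left-hand divisor} of $X$ if $X \cong YB$ for some $B$, and a \emph{right-hand divisor} if $X \cong AY$ for some $A$.

Ervin \cite{ErvinBoth} answered the question. He constructed non-isomorphic orders $X$ and $Y$ of cardinality $2^{\aleph_0}$ such that
\begin{equation}\label{pair}
X \cong AY \cong Y\omega \qquad\text{and}\qquad Y \cong AX \cong X\omega,
\end{equation}
with $A = \omega_1^* + \omega_1$. His earlier paper \cite{ErvinCube} shows that there are no countable examples; the countable orders satisfying $AX \cong X$ were later classified by Ervin and Gu \cite{ErvinGu}. These results leave two questions.
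\begin{enumerate}
\item[Q1.] What structure can a full class of orders dividing each other on both sides have?
\item[Q2.] In which cardinalities are there non-isomorphic orders dividing each other on both sides?
\end{enumerate}
We answer both.

Semigroup theory gives Q1 a precise meaning. Mutual divisibility on both sides is Green's relation $\mathcal{H}$ on the monoid $(LO, \times)$ of order types. If $H$ is an $\mathcal{H}$-class, then the maps $H \to H$ of the form $Y \mapsto YB$ constitute a group that acts simply transitively on $H$. This is the \emph{Sch\"utzenberger group} of $H$; see \cite[\S 2.4]{CliffordPreston}. Ervin's theorem shows that such a group can contain an element of order $2$. It does not determine the class of $X$, and powers of one multiplier can only exhibit a cyclic group of symmetries. One might expect restrictions on the groups that occur, since $(LO, \times)$ has no nontrivial finite subgroups \cite{ErvinCube}. In fact there are none.

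\begin{mt}
Let $G$ be any group and let $\lambda \geq 2^{|G| + \aleph_0}$ be a cardinal. There are pairwise non-isomorphic linear orders $X_g$ of cardinality $\lambda$, and linear orders $A_g$ and $B_g$, for $g \in G$, such that
\[
A_g X_h \cong X_{gh} \cong X_g B_h \qquad \text{for all } g, h \in G.
\]
Moreover, if $Y$ and $X_1$ are left-hand divisors of each other, then $Y \cong X_g$ for some $g \in G$.
\end{mt}

The $X_g$ therefore form a full $\mathcal{H}$-class. Its Sch\"utzenberger group contains the right translations of $G$, which are already transitive, so that group is $G$. In particular every nonzero cardinal, finite or infinite, is the exact number of order types in some $\mathcal{H}$-class. Every countable group is realized by orders of the same cardinality as Ervin's pair.

The answer to Q2 involves the following weak form of club guessing.
\begin{itemize}
\item[$(*)$] There is a family of $\aleph_1$ infinite subsets of $\omega_1$ such that every club subset of $\omega_1$ contains a member of the family.
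\end{itemize}

\begin{ct}
For a cardinal $\lambda$, the following are equivalent.
\begin{enumerate}
\item There are non-isomorphic orders of cardinality $\lambda$ that divide each other on both sides.
\item There are non-isomorphic orders $X, Y$ of cardinality $\lambda$ that satisfy \eqref{pair} for some $A$.
\item Either $\lambda \geq \aleph_2$, or $\lambda = \aleph_1$ and $(*)$ holds.
\end{enumerate}
\end{ct}

The continuum hypothesis clearly implies $(*)$. On the other hand, Abraham and Shelah \cite{AbrahamShelah} proved it consistent that there are $\aleph_2$ clubs in $\omega_1$, any $\aleph_1$ of which have finite intersection. An infinite set is contained in only countably many of these clubs, so $(*)$ fails. It also fails under the Proper Forcing Axiom \cite[\S 3]{Baumgartner}. Thus the least cardinality of a solution to Sierpi\'nski's problem is either $\aleph_1$ or $\aleph_2$, however large the continuum is, and ZFC does not decide which.

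For nontrivial countable $G$, it follows that the bound on $\lambda$ in the main theorem is optimal under CH, and also under PFA, where $2^{\aleph_0} = \aleph_2$. We do not determine the least possible $\lambda$ for each group in ZFC.

Section 2 collects the tools. Section 3 proves the main theorem, and Section 4, which can be read independently of it, proves the cardinality theorem. Two ideas of Ervin \cite{ErvinCube, ErvinBoth} are used throughout. One is to attach orders that are permuted by right multiplication to the branches of a self-similar tree. The other is to find a branch preserved by a given isomorphism by passing alternately through clubs on the right and on the left.

\section{Preliminaries}

\subsection{Terminology}

An \emph{interval} is a convex subset of an order. Initial and final segments are understood to be nonempty, and increasing and decreasing sequences are strictly so unless we say otherwise. We write $X^*$ for the reverse of $X$, $\sum_{i \in I} X_i$ for an ordered sum, and $(\leftarrow, t)$ for the set of points below $t$. A \emph{club} is a closed unbounded set. For standard facts about clubs and stationary sets see \cite{Jech}.

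Suppose $L$ is a set of functions from an order $\Gamma$ to an order $V$, and any two distinct $x, y \in L$ have a least point of difference $\Delta(x,y)$. Then $L$ is linearly ordered by comparing values at that point, and we call $L$ \emph{lexicographic}.

Let $f$ be an isomorphism from an interval of one order onto an interval of another. Let $P$ and $Q$ be intervals of these two orders, not necessarily contained in the domain and range of $f$. We say that $f$ \emph{matches $P$ to $Q$ on the right} if it maps some final segment of $P$ onto a final segment of $Q$. Matching on the left is defined using initial segments.

For a regular uncountable cardinal $\theta$, a \emph{$\theta$-alphabet} is an order of the form $\theta^* + M + \theta$. The elements of the last summand are called \emph{positive} and written $\alpha$. Those of the first summand are written $-\alpha$.

\subsection{Orders containing copies of themselves}

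Lindenbaum's theorem states that if $X$ is isomorphic to an initial segment of $Y$ and $Y$ to a final segment of $X$, then $X \cong Y$ (see \cite[\S 2.3]{ErvinCube}). Consequently
\begin{equation}\label{lind}
X \cong L + X + R \quad \Longrightarrow \quad X \cong L + X \cong X + R.
\end{equation}
We need the following routine consequence.

\begin{lemma}\label{sums}
Let $X$ be nonempty, and let $I$ be $\omega$ or $\Z$. Any two intervals of $X$ that can be written, up to isomorphism, in the form $\sum_{i \in I}(X + M_i)$ are isomorphic.
\end{lemma}

\begin{proof}
If $X \cong L + X + M + X + R$, then two applications of \eqref{lind} give $X \cong L + X + M + X$ and then $X \cong X + M + X$. Fix one such $M$. For an interval of the given form we likewise have $X + M_i + X \cong X$ for each $i$. Replace each summand $X$ by $X + M + X$, and then contract each resulting $X + M_i + X$ to $X$. The outcome is $\sum_{i \in I}(X + M)$.
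\end{proof}

\subsection{Ends of uncountable cofinality}

Let $\theta$ be regular and uncountable.

\begin{lemma}\label{long}
Let $L$ be a lexicographic set of functions from $\Gamma$ to $V$. Suppose that $|\Gamma| < \theta$ and that every increasing $\theta$-sequence in $V$ is cofinal. Then every increasing $\theta$-sequence in $L$ has a tail that is cofinal in an interval of the form $\{y \in L : y \res (\leftarrow, t) = s\}$, where $t \in \Gamma$. The mirror statement holds for decreasing sequences.
\end{lemma}

\begin{proof}
Let $(x_\alpha)$ be the sequence. For $\alpha < \beta < \gamma$ we have
\[
\Delta(x_\alpha, x_\gamma) = \min\{\Delta(x_\alpha, x_\beta), \Delta(x_\beta, x_\gamma)\}.
\]
A weakly monotone map $\theta \to \Gamma$ is eventually constant. Hence $\Delta(x_\alpha, x_\beta)$ has an eventual value $t_\alpha$ as $\beta$ grows. The $t_\alpha$ are weakly increasing, so they have an eventual value $t$. On a tail of the sequence, the $x_\alpha$ agree below $t$, and the values $x_\alpha(t)$ are weakly increasing and not eventually constant. These values are therefore cofinal in $V$.
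\end{proof}

The next lemma isolates the argument behind Ervin's fixed-point theorem \cite[Theorem 6.1]{ErvinCube}.

\begin{lemma}\label{match}
Let $f$ be an isomorphism between intervals of two orders.
\begin{enumerate}
\item[(a)] Let $P = \sum_{v \in V} P_v$ and $Q = \sum_{v \in V'} Q_v$, where $V, V'$ are $\theta$-alphabets and all summands are nonempty. Suppose $f$ matches $P$ to $Q$ on the right. Then for club many $\alpha < \theta$, the intervals $P_\alpha$ and $Q_\alpha$ lie in the domain and range of $f$, and $f$ matches them on the left. The same holds with left and right exchanged and $-\alpha$ in place of $\alpha$.
\item[(b)] Let $(P^\xi)$ and $(Q^\xi)$ be descending sequences of intervals, of the same limit length, that are eventually contained in the domain and range of $f$. Suppose $f$ matches $P^\xi$ to $Q^\xi$ on the right for cofinally many $\xi$, and on the left for cofinally many $\xi$. Then $f$ maps $\bigcap P^\xi$ onto $\bigcap Q^\xi$.
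\end{enumerate}
\end{lemma}

\begin{proof}
(a) For all large $\beta < \theta$, the intervals $P_\beta$ and $Q_\beta$ lie in the matched segments, and we may choose $h(\beta) < \theta$ with $f[P_\beta] < Q_{h(\beta)}$ and $f^{-1}[Q_\beta] < P_{h(\beta)}$. If $\alpha$ is a large limit ordinal closed under $h$, then $f$ maps $\sum_{v \geq \alpha} P_v$ onto $\sum_{v \geq \alpha} Q_v$. Hence it matches $P_\alpha$ to $Q_\alpha$ on the left.

(b) Let $x \in \bigcap P^\xi$. If $P^\xi$ is matched to $Q^\xi$ on the right, then some point of $Q^\xi$ is $\geq f(x)$. Since the sequence is descending, this holds for every $\xi$. Similarly every $Q^\xi$ has a point $\leq f(x)$. So $f(x) \in \bigcap Q^\xi$. The same argument applies to $f^{-1}$.
\end{proof}

\section{Proof of the main theorem}

If $G$ is trivial, take $X_1$ to be the ordinal $\lambda$ and $A_1 = B_1 = 1$. This works because an order bi-embeddable with an ordinal is isomorphic to it. From now on $G$ is nontrivial, $\kappa = |G| + \aleph_0$, and $\theta = \kappa^+$.

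Most of the work goes into building non-isomorphic orders $Z_g$ with $Z_g B_h \cong Z_{gh}$. We write $G$ as a quotient of an ordered group $F$, and use lexicographic sets of functions on intervals of $F$, in the manner of Hausdorff's general products. Right multiplication lengthens the interval. We require that the behavior of a function just after any gap of $F$ record its behavior just before. This forces every isomorphism to respect the levels given by $F$, which lets us both distinguish the $Z_g$ and control their factorizations. We then attach the $Z_g$ to the branches of a tree of height $\kappa$, which supplies the left multipliers.

\subsection{The right multipliers}

For $v \in \{0,1\}^\kappa$ let $C_v = \sum_{\alpha < \kappa}(\Z + n_\alpha)$, where $n_\alpha$ is the finite order with $1 + v(\alpha)$ points. These orders are scattered. They are pairwise non-isomorphic, since $v$ can be read off from the classes of points at finite distance from each other. Put
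\[
W = \theta^* + \sum_{v \in \{0,1\}^\kappa} (\Q + C_v + \Q) + \theta.
\]
The lexicographic order $\{0,1\}^\kappa$ has no monotone $\theta$-sequence \cite[Chapter 9]{Jech}. So in $W$ every increasing $\theta$-sequence is cofinal and every decreasing one is coinitial. Also $|W| = 2^\kappa$.

\emph{Mark} one point in each $C_v$. Each $C_v$ is a maximal scattered interval of $W$, so no automorphism of $W$ takes a marked point to a different marked point.

Let $F_0$ be the free group on the set $G$. Free groups carry linear orders invariant under multiplication on both sides \cite{ClayRolfsen}. Fix such an order, and order $F = \Z \times F_0 \times \Z$ lexicographically. Let $e$ be the identity of $F$, and let $\pi : F \to G$ be the natural surjective homomorphism that is trivial on the two factors $\Z$. We have $|F| = \kappa$. Because of the first factor, each fiber of $\pi$ has an element above $e$. Because of the last, there is a least element $\zeta > e$. So each $t \in F$ has an immediate successor $t^+ = t\zeta$ and an immediate predecessor $t^-$.

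A \emph{gap} is a proper initial segment $z$ of $F$ with no greatest element. Its complement has no least element. Consider the $W$-valued functions defined on final segments of $z$, and identify two of them if they agree on a final segment of $z$. The equivalence classes are the \emph{germs at $z$}. The group $F$ acts on functions by $(mx)(t) = x(m^{-1}t)$, and hence on germs.

Let $\Omega$ be the disjoint union of $F$ and the set of all germs at all gaps, with $F$ acting on itself by left multiplication. Since $|\Omega| \leq 2^\kappa$, there is an injection $d$ of $\Omega$ into the marked points of $W$. For $\gamma \in \Omega$ define the \emph{pattern} $\varphi_\gamma$ by
\[
\varphi_\gamma(t) = d(t^{-1}\gamma).
\]
Its domain is $F$ if $\gamma \in F$, and is $F \setminus z$ if $\gamma$ is a germ at $z$. We have $m\varphi_\gamma = \varphi_{m\gamma}$, and patterns with different indices agree nowhere.

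Let $\gamma$ be a germ at $z$. If $\gamma$ is the germ at $z$ of a pattern $\varphi_\delta$ whose domain meets $z$, put $\sigma(\gamma) = \delta$. Otherwise put $\sigma(\gamma) = \gamma$. In both cases $\varphi_{\sigma(\gamma)}$ is defined on all of $F \setminus z$, and $\sigma(m\gamma) = m\sigma(\gamma)$. Moreover,
\begin{equation}\label{inj}
\sigma \text{ is injective on the germs at } z.
\end{equation}
Indeed, it is injective within each case, and the domain of $\varphi_{\sigma(\gamma)}$ meets $z$ only in the first case.

A gap $z$ \emph{cuts} an interval $I \subseteq F$ if $I \cap z$ and $I \setminus z$ are both nonempty. Call $x : I \to W$ \emph{admissible} if, for every gap $z$ that cuts $I$, it agrees with $\varphi_{\sigma(\gamma)}$ on an initial segment of $I \setminus z$, where $\gamma$ is the germ of $x$ at $z$. Patterns are admissible. Admissibility is preserved by translations, by restrictions to intervals, and by unions of chains.

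\begin{lemma}\label{adm}
Let $I$ be an interval of $F$.
\begin{enumerate}
\item[(a)] If $I = I_1 + I_2$ and $I_2$ has a least element, then a function on $I$ is admissible if and only if its restrictions to $I_1$ and $I_2$ are.
\item[(b)] An admissible function on an initial segment of $I$ extends to an admissible function on $I$.
\item[(c)] Let $x \neq y$ be admissible on $I$. If $I$ has a least element, or if $x$ and $y$ agree on an initial segment, then they have a least point of difference.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A gap that cuts $I$ must cut $I_1$ or $I_2$.

(b) If the segment has a greatest element, continue with $\varphi_e$ and use (a). If it ends at a gap, with germ $\gamma$, continue with $\varphi_{\sigma(\gamma)}$.

(c) Otherwise the largest initial segment on which $x$ and $y$ agree ends at a gap that cuts $I$. They have the same germ there, so by admissibility they agree on a larger segment.
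\end{proof}

For $m, t \in F$, let $K_m(t)$ be the set of admissible functions on $(\leftarrow, t)$ that agree with $\varphi_{m^{-1}}$ on an initial segment. Write $K_m = K_m(e)$. For $b > e$, let $B(b)$ be the set of admissible functions on $[e, b)$. All these sets are lexicographic by Lemma \ref{adm}(c). Translation by $t^{-1}$ gives $K_m(t) \cong K_{mt}$. By Lemma \ref{adm}(a),
\[
K_m B(b) \cong K_m(b) \cong K_{mb}.
\]
Define
\[
Z_g = \sum_{m \in \pi^{-1}(g)} K_m,
\]
an order of cardinality $2^\kappa$. For $h \in G$ choose $b > e$ with $\pi(b) = h$, and put $B_h = B(b)$. The map $m \mapsto mb$ is an order-isomorphism of $\pi^{-1}(g)$ onto $\pi^{-1}(gh)$. Therefore
\begin{equation}\label{right}
Z_g B_h \cong Z_{gh}.
\end{equation}

A \emph{stem} of $K_m$ is a restriction $p$ of an element of $K_m$ to an initial segment of $(\leftarrow, e)$. We write $[p]$ for the interval of all extensions of $p$ in $K_m$. By Lemma \ref{adm}(b), the union of a chain of stems is a stem. The domain of a stem is either a gap or a set $(\leftarrow, t)$ with $t \leq e$. In the first case, \emph{the germ of $p$} means its germ at that gap. In the second case, $[p]$ is called a \emph{cell of level $t$}.

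The cells of level $e$ are the singletons. A cell of level $t < e$ is the sum, indexed by all of $W$, of its \emph{children}, the cells of level $t^+$ that it contains. Such a cell has cofinality and coinitiality $\theta$. The cells of level $t$ in $K_m$ are ordered like $K_m(t)$, so
\begin{equation}\label{quot}
\text{the cells of level $t$ in $Z_g$ are ordered like } Z_{g\pi(t)}.
\end{equation}

\subsection{Isomorphisms preserve levels}

Let $f : J \to J'$ be an isomorphism between intervals $J \subseteq K_m$ and $J' \subseteq K_{m'}$. Call $f$ \emph{balanced} if any two cells that it matches, on either side, have the same level.

\begin{lemma}\label{balanced}
Suppose $f$ is balanced.
\begin{enumerate}
\item[(a)] Both $f$ and $f^{-1}$ map the cells contained in their domains onto cells of the same level.
\item[(b)] If $J = [p]$ and $J' = [q]$ for stems $p, q$ defined on gaps, then $p$ and $q$ have the same domain and the same germ.
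\item[(c)] If $J = K_m$ and $J' = K_{m'}$, then $m = m'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P \subseteq J$ be a cell of level $t < e$. By Lemma \ref{long}, $f[P]$ shares a final segment with a cell $Q$, which must have level $t$. One of $f[P]$ and $Q$ contains the other.

Suppose $f[P] \subseteq Q$. By Lemma \ref{long} again, $f[P]$ shares an initial segment with a cell of level $t$. That cell meets $Q$, so it is $Q$. Hence $f[P] = Q$. If $Q \subseteq f[P]$, the same argument applied to $f^{-1}[Q]$ gives $f^{-1}[Q] = P$.

It follows that $f$ maps the children of $P$ onto those of $Q$. Hence
\begin{equation}\label{orbit}
\text{for } x \in P, \text{ some automorphism of $W$ takes $x(t)$ to $f(x)(t)$.}
\end{equation}

(b) The levels of the cells contained in $[p]$ are exactly the $t \leq e$ outside $\dom p$. By (a), $p$ and $q$ have the same domain $z$. Let $\gamma$ and $\gamma'$ be their germs, and let $x \in [p]$. For some $t < e$ outside $z$ we have both $x(t) = \varphi_{\sigma(\gamma)}(t)$ and $f(x)(t) = \varphi_{\sigma(\gamma')}(t)$. These are marked points, so they are equal by \eqref{orbit}. Thus $\sigma(\gamma) = \sigma(\gamma')$, and $\gamma = \gamma'$ by \eqref{inj}.

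(c) For $x \in K_m$ and all sufficiently small $t$, we have $x(t) = \varphi_{m^{-1}}(t)$ and $f(x)(t) = \varphi_{(m')^{-1}}(t)$. Again \eqref{orbit} makes these equal.
\end{proof}

\begin{proposition}\label{rigid}
Every isomorphism $f$ between an interval of $K_m$ and an interval of $K_{m'}$ is balanced.
\end{proposition}

\begin{proof}
Call $(p,q)$ a \emph{bad pair} if $p$ and $q$ are stems defined on gaps, $f$ maps $[p]$ onto $[q]$, and the germs of $p$ and $q$ differ. Germs at different gaps count as different.

\begin{claim}
If $f$ matches cells $[s]$ and $[s']$ of levels $t \neq t'$, then there is a bad pair $(p,q)$ such that $p \supsetneq s$, $q \supsetneq s'$, and $p$ and $q$ differ at $\min\{t,t'\}$.
\end{claim}

By symmetry assume $t < t'$. We treat a match on the right; for a match on the left, reverse the signs below. Since $[s]$ has no endpoints, $[s']$ is not a singleton, so both cells have children. By Lemma \ref{match}(a) there is $\alpha_0 \neq s'(t)$ such that $f$ matches their children with index $\alpha_0$ on the left. These children again have different levels, so the reasoning can be repeated. We obtain $\alpha_1 > \alpha_0$ such that their children with index $-\alpha_1$ are matched on the right, then $\alpha_2 > \alpha_1$, and so on.

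Let $p$ and $q$ result from appending $(\alpha_0, -\alpha_1, \alpha_2, \ldots)$ to $s$ and $s'$. They are stems defined on gaps, and $f$ maps $[p]$ onto $[q]$ by Lemma \ref{match}(b). If the two gaps coincide, then $t' = t\zeta^k$ for some $k \geq 1$. In that case $p$ and $q$ differ at every $t'\zeta^n$ with $n \geq 0$, because $\alpha_{n+k} \neq \alpha_n$. So the germs differ in all cases. Finally $p(t) = \alpha_0 \neq s'(t) = q(t)$. This proves the claim.

Suppose $f$ is not balanced. We construct bad pairs $(p_\xi, q_\xi)$ for $\xi < \theta$, strictly increasing under inclusion in both coordinates. This is impossible, since $|F| < \theta$. The claim gives $(p_0, q_0)$.

Suppose $(p_\xi, q_\xi)$ is given. By Lemma \ref{balanced}(b), the restriction of $f$ to $[p_\xi]$ is not balanced, so it matches two cells of different levels. A cell that has an initial or final segment inside $[p_\xi]$ has its level outside $\dom p_\xi$, since the members of that segment do not all agree at its level, unless the level is $e$. Such a cell is therefore contained in $[p_\xi]$. The same is true for $[q_\xi]$. So the claim gives a bad pair $(p_{\xi+1}, q_{\xi+1})$ properly extending $(p_\xi, q_\xi)$, whose members differ at some $t_\xi \notin \dom p_\xi \cap \dom q_\xi$.

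At a limit $\xi$, take unions. They are stems defined on gaps, and $f$ maps $[p_\xi] = \bigcap_{\eta < \xi}[p_\eta]$ onto $[q_\xi] = \bigcap_{\eta < \xi}[q_\eta]$. Suppose they have the same domain $z$. Then $z$ is the union of the initial segments $\dom p_\eta \cap \dom q_\eta$, so the $t_\eta$ for $\eta < \xi$ are cofinal in $z$. Hence the germs differ, and $(p_\xi, q_\xi)$ is bad.
\end{proof}

Thus the conclusions of Lemma \ref{balanced} hold for every $f$. Call an order \emph{small} if it is isomorphic to an interval of a cell.

\begin{corollary}\label{distinct}
In an ordered sum of orders of the form $K_m$, every small interval lies within one summand. The orders $Z_g$ are pairwise non-isomorphic.
\end{corollary}

\begin{proof}
An interval meeting two summands contains a final segment of some $K_m$, and hence cells of every level. A cell of level $t$ contains no cell of level $t^-$. By Lemma \ref{balanced}(a), the interval is not small.

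Conversely, any two points of $K_m$ lie in a common cell. So two points lie in the same summand exactly when the closed interval between them is small. An isomorphism $Z_g \to Z_h$ must then map each summand $K_m$ onto a summand $K_{m'}$. By Lemma \ref{balanced}(c) we have $m = m'$, so $g = h$.
\end{proof}

\begin{proposition}\label{tiling}
Suppose a nonempty ordered sum of orders of the form $K_m$ is partitioned into pairwise isomorphic small intervals. Then for some $t \leq e$, these intervals are exactly the cells of level $t$.
\end{proposition}

\begin{proof}
Call the intervals \emph{tiles}. Each lies in one summand, so isomorphisms between tiles preserve cells and their levels. Let $T$ be the set of levels of the cells contained in a tile. It is the same for all tiles, and it is a proper final segment of $(\leftarrow, e]$.

Suppose first that $T$ has no least element, so that $z = (\leftarrow, e] \setminus T$ is a gap. If $x < y$ first differ at $t \in z$, then the cell of level $t^+$ containing $x$ has children between $x$ and $y$. Their level $t^{++}$ is in $z$, so $x$ and $y$ are in different tiles. Thus each $[p]$ with $\dom p = z$ is a union of tiles.

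Every final segment of such a $[p]$ contains cells of all levels in $T$. On the other hand, an interval bounded on both sides within $[p]$ lies in a cell of some level $t \in T$, and so has no cell of level $t^- \in T$. Hence no tile is bounded on both sides within $[p]$, and $[p]$ consists of at most two tiles. If there were two, then every final segment of the second would contain cells of all levels in $T$, while some final segment of the first would not. So each $[p]$ is a single tile. But there are stems on $z$ with different germs: follow a fixed stem up to some point of $z$, and continue with $\varphi_e$ or with $\varphi_\zeta$. This contradicts Lemma \ref{balanced}(b).

So $T$ has a least element $t$. Fix $w \in W$ lying in one of the copies of $\Q$. An interval that meets the child with index $w$ of some cell, without being contained in that child, contains infinitely many of its siblings. Let $N$ be a cell of level $t^-$ that is the child with index $w$ of its parent. Since $t^- \notin T$, the cell $N$ is a union of at least two tiles.

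The children of $N$ contained in a given one of these tiles form an interval of $W$, whose order type $S$ does not depend on the tile. If $N$ had a last tile, then $S$ would contain an increasing $\theta$-sequence. This is impossible, because every other tile gives a subset of $W$ that is bounded above. Likewise $N$ has no first tile. So $S$ embeds both in $\theta$ and in $\theta^*$, and is therefore finite.

It follows that a tile meeting the child of $N$ with index $w$ is contained in that child. Since $t \in T$, it equals that child. One tile is thus a cell of level $t$, and so all are.
\end{proof}

\subsection{The left multipliers}

Let $V = \theta^* + M + \theta$, where $M$ is a well-order of cardinality $\lambda$. Every decreasing $\theta$-sequence in $V$ is coinitial. By Ulam's theorem, $\theta$ can be split into $|G|$ stationary sets. So we may fix $c : V \to G$ such that $c(-\alpha) = c(\alpha)$ for $\alpha < \theta$, and each value is taken on a stationary subset of $\theta$.

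A \emph{word} is a sequence in $V$ of length at most $\kappa$ that has only finitely many terms in $M$. We define by recursion when a word $u$ is \emph{legal}, together with a value $\tau(u) \in G$ for legal $u$.
\begin{itemize}
\item The empty word is legal and has value $1$.
\item For $a \in V$, the word $ua$ is legal if and only if $u$ is, and $\tau(ua) = c(a)\tau(u)$.
\item A word $u$ of limit length $\delta$ is legal if and only if all its proper prefixes are legal, the set $\{\xi < \delta : u(\xi) \text{ is positive}\}$ is unbounded in $\delta$, and $\tau(u \res \xi)$ is eventually constant on this set. That constant is $\tau(u)$.
\end{itemize}
Let $s$ be legal and of length less than $\kappa$. By induction on the length of a word $u$, the concatenation $su$ is legal if and only if $u$ is, and then $\tau(su) = \tau(u)\tau(s)$.

Let $U$ be the lexicographic set of legal words $u$ of length $\kappa$ such that every element of $G$ equals $\tau(u \res \xi)$ for unboundedly many $\xi < \kappa$. For $s$ as above, $su \in U$ if and only if $u \in U$.

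To see that $U$ is nonempty, fix elements $k_\xi \in G$, for even $\xi < \kappa$, listing every element of $G$ unboundedly often. Suppose that for all even $\xi$ we have
\begin{equation}\label{schedule}
u(\xi) = \alpha_\xi, \quad u(\xi+1) = -\beta_\xi, \quad c(\alpha_\xi) = k_\xi, \quad c(\beta_\xi) = k_\xi^{-1}.
\end{equation}
By induction, $u \res \xi$ is legal with value $1$ for all even $\xi \leq \kappa$, limit ordinals included. Also $\tau(u \res (\xi+1)) = k_\xi$ for even $\xi < \kappa$. So $u \in U$ and $\tau(u) = 1$.

We can now define the orders of the main theorem:
\[
X_g = \sum_{u \in U} Z_{\tau(u)g}.
\]
Since $\theta^\kappa = 2^\kappa \leq \lambda$, we have $|U| = |X_g| = \lambda$. Let $X_g[s]$ be the part of this sum indexed by the words that extend $s$. If $s$ is legal and of length less than $\kappa$, then
\begin{equation}\label{cone}
X_g[s] \cong \sum_{u \in U} Z_{\tau(u)\tau(s)g} = X_{\tau(s)g}.
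\end{equation}
In particular $X_g[s] = \sum_{a \in V} X_g[sa]$ has all its summands nonempty.

\begin{lemma}\label{ends}
If $X_g$ and $X_h$ have isomorphic final segments, then $g = h$.
\end{lemma}

\begin{proof}
Let $f$ be an isomorphism between such segments. We build a word $u$ satisfying \eqref{schedule} such that, for $\xi < \kappa$, the map $f$ matches $X_g[u \res \xi]$ to $X_h[u \res \xi]$ on the right when $\xi$ is even and on the left when $\xi$ is odd.

This holds for $\xi = 0$. At a successor step, Lemma \ref{match}(a) offers a club of choices for the next letter, and this club meets the stationary set required by \eqref{schedule}. At a limit $\xi \leq \kappa$, Lemma \ref{match}(b) shows that $f$ maps $X_g[u \res \xi]$ onto $X_h[u \res \xi]$. If $\xi < \kappa$, these intervals are nonempty by \eqref{cone}, and the construction continues. For $\xi = \kappa$ we obtain $Z_g \cong Z_h$, since $\tau(u) = 1$. By Corollary \ref{distinct}, $g = h$.
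\end{proof}

\begin{proof}[Proof of the main theorem]
The $X_g$ are pairwise non-isomorphic by Lemma \ref{ends}. Multiplication on the right distributes over sums, so \eqref{right} gives $X_g B_h \cong X_{gh}$.

Let $A_g$ be the set of legal words of length less than $\kappa$ that have value $g^{-1}$ and have no proper prefix with that value. None of these words is a prefix of another, so they are ordered lexicographically. Every $u \in U$ extends exactly one of them. By \eqref{cone},
\[
X_{gh} = \sum_{s \in A_g} X_{gh}[s] \cong A_g X_h.
\]

Finally, suppose that $X_1 \cong YC$ and $Y \cong X_1 D$. Put $E = DC$, so that $X_1 \cong X_1 E$. We show that $E$ is small.

A cell of level $e^-$ is a copy of $W$, so $X_1$ has an interval $P \cong WE$. Take a decreasing $\theta$-sequence coinitial in $P$. Suppose its coordinates in $U$ are not eventually constant. Applying Lemma \ref{long} in $U$ to a subsequence, we find that $P$ shares an initial segment with $X_1[s]$ for some legal $s$ of length less than $\kappa$. Apply Lemma \ref{match}(a) to the identity map. For club many $\alpha$, a final segment of $E$ is isomorphic to a final segment of $X_1[s(-\alpha)] \cong X_{c(\alpha)\tau(s)}$. Since $G$ is nontrivial, we can take two such $\alpha$ with different values of $c$. This contradicts Lemma \ref{ends}.

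So a tail of the sequence lies in a single summand $Z_g$. Since $|F| < \theta$, a further tail lies in a single $K_m$. By Lemma \ref{long}, $P$ shares an initial segment with a cell. That segment contains a convex copy of $E$, so $E$ is small.

The order $C$ is isomorphic to an interval of $E$, so it is small too. The isomorphism $X_1 \cong YC$ partitions $X_1$ into copies of $C$, ordered like $Y$. By Proposition \ref{tiling}, these copies are the cells of some level $t$. By \eqref{quot},
\[
Y \cong \sum_{u \in U} Z_{\tau(u)\pi(t)} = X_{\pi(t)}. \qedhere
\]
\end{proof}

\section{Proof of the cardinality theorem}

Clearly (2) implies (1). To prove that (3) implies (2), we thin out Ervin's example, keeping only enough branches to guess every club. To prove that (1) implies (3), we show that in the absence of guessing, $X$ can be cut into intervals each of which absorbs the right multiplier.

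\subsection{Examples from club guessing}

We use two known results. First, there are non-isomorphic countable orders $I_0, I_1$ with $I_0\omega \cong I_1$ and $I_1\omega \cong I_0$. These are the orders $I_{even}$ and $I_{odd}$ of \cite[\S 3]{ErvinBoth}. Second, Shelah's club guessing theorem \cite[Chapter III]{Shelah} gives, in ZFC, cofinal sets $S_\delta \subseteq \delta$ of order type $\omega$, for the $\delta < \omega_2$ of cofinality $\omega$, such that every club in $\omega_2$ contains some $S_\delta$.

\begin{proof}[Proof that (3) implies (2)]
Let $\theta = \omega_1$ if $\lambda = \aleph_1$, and let $\theta = \omega_2$ otherwise. In either case there is a family $\mathcal{F}$ of at most $\lambda$ subsets of $\theta$, each of order type $\omega$, such that every club in $\theta$ contains one of them. Let $A$ be a $\theta$-alphabet of cardinality $\lambda$. For $S = \{\alpha_0 < \alpha_1 < \cdots\}$ in $\mathcal{F}$, put $u_S = (\alpha_0, -\alpha_1, \alpha_2, \ldots)$.

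Two sequences in $A^\omega$ are \emph{tail-equivalent} if they have the forms $rv$ and $sv$ with $r, s$ finite. Let $U$ be the union of the classes of the $u_S$, ordered lexicographically. Then $|U| = \lambda$. Choose a representative of each class. If $u = sv$ and its representative is $rv$, let $\varepsilon(u) = |s| - |r|$. This is well defined because no member of $U$ is eventually periodic. We have $\varepsilon(au) = \varepsilon(u) + 1$ for $a \in A$. Reading subscripts modulo $2$, put
\[
X_i = \sum_{u \in U} I_{i + \varepsilon(u)}.
\]
Then $|X_i| = \lambda$ and $X_i\omega \cong X_{i+1}$. The map $(a,u) \mapsto au$ is an isomorphism $AU \to U$, and it gives $AX_i \cong X_{i+1}$.

Suppose $f : X_0 \to X_1$ is an isomorphism. For a finite sequence $s$, let $X_i[s]$ be the nonempty interval indexed by the extensions of $s$. If $f$ matches $X_0[s]$ to $X_1[s]$ on the right and $|s|$ is even, or on the left and $|s|$ is odd, let $C_s$ be a club given by Lemma \ref{match}(a). Otherwise let $C_s = \theta$. By diagonal intersection there is a club $C$ such that each $\delta \in C$ belongs to $C_s$ whenever all terms of $s$ have the form $\pm\alpha$ with $\alpha < \delta$.

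Take $S \in \mathcal{F}$ with $S \subseteq C$. By induction on $n$, the map $f$ matches $X_0[u_S \res n]$ to $X_1[u_S \res n]$, alternately on the right and on the left. By Lemma \ref{match}(b), it maps $I_{\varepsilon(u_S)}$ onto $I_{1 + \varepsilon(u_S)}$, a contradiction.
\end{proof}

\subsection{Isomorphism when guessing fails}

The next lemma cuts an order of size at most $\aleph_1$ into intervals with countable ends, while controlling which points occur as endpoints. It is essential that $\rho$ is chosen before $C$.

\begin{lemma}\label{partition}
Let $E$ be an order with $|E| \leq \aleph_1$. There is a function $\rho : E \to \omega_1$ with the following property. For every club $C \subseteq \omega_1$, there is a partition of $E$ into intervals of cofinality and coinitiality at most $\omega$ such that, whenever $a$ is the least (greatest) element of one of these intervals, either $a$ is the least (greatest) element of $E$ or $\rho(a) \in C$.
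\end{lemma}

\begin{proof}
Write $E$ as the union of a continuous, weakly increasing chain of countable sets $E_\alpha$, $\alpha < \omega_1$, with $E_0 = \emptyset$. For $a \notin E_\alpha$, let $J(a, \alpha)$ be the largest interval that contains $a$ and misses $E_\alpha$. Let $\rho(a)$ be the least $\alpha$ such that either $a \in E_\alpha$ or $a$ is an endpoint of $J(a, \alpha)$.

Fix $C$. For each nonempty interval $J$, choose a limit ordinal $\beta = \beta(J) \in C$ such that:
\begin{itemize}
\item if $J$ has cofinality at most $\omega$, then $J \cap E_\beta$ is cofinal in $J$;
\item otherwise, for each $\alpha < \beta$, some point of $J \cap E_\beta$ lies above all points of $J \cap E_\alpha$;
\item the mirror conditions hold for coinitiality.
\end{itemize}
Club many $\beta$ satisfy these conditions. Let $D(J)$ be the convex hull of the nonempty countable set $J \cap E_{\beta(J)}$. If $D(J)$ has a least or greatest element, then this element is also least or greatest, respectively, in $J$.

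Given $a \in E$, define ordinals $\alpha_\xi$ and intervals $J_\xi = J(a, \alpha_\xi)$ as follows. Start with $\alpha_0 = 0$. If $a \in D(J_\xi)$, stop and put $D_a = D(J_\xi)$. Otherwise let $\alpha_{\xi+1} = \beta(J_\xi)$. At limits take suprema. The $\alpha_\xi$ increase and $a \notin E_{\alpha_\xi}$, so the process stops at a countable stage.

Whenever the process continues past $\eta$, the interval $J_{\eta+1}$ is disjoint from $D(J_\eta)$. This is because it misses $E_{\beta(J_\eta)}$ and contains the point $a$ outside that hull. Hence every $b \in D_a$ generates the same sequence as $a$, and $D_b = D_a$. The sets $D_a$ therefore partition $E$.

Suppose $a$ is an endpoint of $D_a = D(J_\xi)$, and hence the corresponding endpoint of $J_\xi$. If $\xi = 0$, then $J_\xi = E$ and we are done. Otherwise $\alpha_\xi \in C$ and $\rho(a) \leq \alpha_\xi$. We show that equality holds.

Let $\alpha < \alpha_\xi$, and choose $\eta < \xi$ with $\alpha_\eta \leq \alpha < \alpha_{\eta+1}$. The point $a$ lies outside $D(J_\eta)$, say above it. Then $J_\eta$ has uncountable cofinality, and $J(a, \alpha)$ is the part of $J_\eta$ above $J_\eta \cap E_\alpha$. This part has no greatest element, and it contains a point of $D(J_\eta)$, which lies below $a$. So $a$ is not an endpoint of $J(a, \alpha)$. Thus $\rho(a) = \alpha_\xi$.
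\end{proof}

\begin{proof}[Proof that (1) implies (3)]
Assume (3) fails. Then $\lambda \leq \aleph_1$, and for any family of at most $\lambda$ infinite subsets of $\omega_1$ there is a club containing none of them. In particular $\lambda < 2^{\aleph_0}$. Suppose $X$ and $Y$ are nonempty orders of cardinality $\lambda$ with
\[
X \cong AY, \qquad Y \cong A'X, \qquad Y \cong XB.
\]
We show that $X \cong Y$. Put $E = AA'$, so that $X \cong EX$ and $|E| \leq \lambda$.

If $E$ has both endpoints, then so do $A$ and $A'$. Then $Y$ is isomorphic to an initial segment of $X$, and $X$ to a final segment of $Y$, and Lindenbaum's theorem applies. So, after reversing all the orders if necessary, we assume that $E$ has no greatest element.

As in \cite[Theorem 3.5]{ErvinCube}, iterating a fixed isomorphism $X \cong EX$ gives intervals $X_s$, for $s \in E^{<\omega}$, with $X_\emptyset = X$ and $X_s = \sum_{a \in E} X_{sa}$. We call them \emph{blocks}. For each $s$ there is an isomorphism $X \to X_s$ taking every $X_r$ to $X_{sr}$. Each $x \in X$ has an \emph{address} $u_x \in E^\omega$, determined by the condition that $x \in X_{u_x \res n}$ for all $n$.

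Call an interval $Q \subseteq X$ \emph{tame on the right} if it has cofinality $\omega$ and each of its final segments contains a block. Call it \emph{tame on the left} if either the mirror condition holds, or $E$ has a least element and $Q$ shares an initial segment with a block. If two intervals share a final (initial) segment and one is tame on the right (left), then so is the other. An interval is \emph{tame} if it is tame on both sides.

\begin{claim}
If $Q$ is tame, then $QB \cong Q$.
\end{claim}

Under the first alternative for left tameness, $Q$ has the form $\sum_{i \in \Z}(X + M_i)$. Under the second, $Q$ has an initial segment isomorphic to $X$. This is clear if $Q$ contains the block in question. Otherwise $Q$ is an initial segment of that block and contains a convex copy of $X$, and by \eqref{lind} the part of $Q$ up to the end of that copy is isomorphic to $X$. Since $X$ in turn begins with the block $X_{\min E}$, the interval $Q$ has the form $\sum_{i \in \omega}(X + M_i)$.

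Now $QB \cong \sum_i (Y + M_i B)$. We can write $Y \cong A'X \cong L + X + R$, with $L$ empty if $E$ has a least element. So $QB$ has the same form as $Q$, over the same index set. Also $QB$ is an interval of $XB \cong Y$, so it is isomorphic to an interval of $AY \cong X$. Lemma \ref{sums} proves the claim.

It now suffices to partition $X$ into tame intervals, since then $Y \cong XB \cong X$.

Fix $a < b$ in $E$. Since $\lambda < 2^{\aleph_0}$, there is $v \in \{a,b\}^\omega$ that is neither eventually constant nor an address. Write $X = X^- + X^+$, where the two parts consist of the points with addresses below and above $v$. The blocks $X_{(v \res n)a}$ with $v(n) = b$ form an increasing cofinal sequence in $X^-$. So $X^-$ is tame on the right, and similarly $X^+$ is tame on the left. Transfer this decomposition to each block, writing $X_s = X_s^- + X_s^+$.

Take $\rho$ from Lemma \ref{partition}. Choose a club $C$ that contains no infinite set of the form $\{\rho(u_x(n)) : n < \omega\}$ with $x \in X$. For each $s \in E^{<\omega}$, apply the lemma to the club
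\[
C_s = \{\alpha \in C : \alpha > \rho(a) \text{ for every term $a$ of $s$}\}.
\]
We turn the resulting partition of $E$ into a partition $\Pi_s$ of $X_s$. For each piece $D$, start with $\sum_{a \in D} X_{sa}$. If $D$ has a greatest element $a$, split off $X_{sa}^+$. If $D$ has a least element $a$ and $E$ has no least element, split off $X_{sa}^-$. Call the intervals split off \emph{remainders}. What is left of the sum is empty or tame. So every member of $\Pi_s$ is either tame or a remainder, and a remainder inside $X_{sa}$ satisfies $\rho(a) \in C_s$.

Let $x \in X$ have address $u$, and let $Q_n$ be the member of $\Pi_{u \res n}$ containing $x$. If every $Q_n$ were a remainder, then the ordinals $\rho(u(n))$ would form an increasing sequence in $C$, contrary to the choice of $C$. Let $n$ be least such that $Q_n$ is not a remainder, and put
\[
Q(x) = Q_0 \cap \cdots \cap Q_n.
\]
Every $y \in Q(x)$ lies in $X_{u \res n}$, and so yields the same intervals $Q_0, \ldots, Q_n$. Hence the sets $Q(x)$ partition $X$.

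It remains to check that $Q(x)$ is tame. It shares a final segment with some $Q_i$; take the largest such $i \leq n$. Suppose $Q_i$ is not tame on the right. Then $i < n$ and $Q_i = X_{u \res (i+1)}^+$. So $Q(x)$ is cofinal in $X_{u \res (i+1)}$, and hence in $Q_{i+1}$, contradicting the choice of $i$. Thus $Q(x)$ is tame on the right. The argument on the left is the same, with $X^-$ in place of $X^+$.
\end{proof}

\end{document}
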